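# A short proof of Orevkov's criterion for Hurwitz equivalence in the 3-strand braid group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Orevkov proved that the Hurwitz orbits of quasipositive factorizations of a 3-braid are the connected components of a finite graph built from its Garside normal form. We give a short proof that uses only the uniqueness of the normal form. We attach such a graph to every word and show, by an explicit retraction, that a cancellation in the word does not change the set of components.

## 1. Introduction

Let
$$B_3=\langle\sigma_0,\sigma_1,\sigma_2\mid \sigma_2\sigma_1=\sigma_1\sigma_0=\sigma_0\sigma_2\rangle,\qquad \delta=\sigma_2\sigma_1 .$$
We call $\sigma_0,\sigma_1,\sigma_2$ *letters*. A braid is *positive* if it is a product of letters, possibly empty. The only result we quote is the right Garside normal form of Birman, Ko and Lee [1]:

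> Every 3-braid has a unique expression $U\delta^{-p}$, where $p\in\mathbb Z$ and $U$ is a string of letters in which no two consecutive letters have product $\delta$.

A *quasipositive factorization* of $X\in B_3$ is a tuple of conjugates of $\sigma_1$ with product $X$. A *Hurwitz move* replaces two consecutive entries $(t,s)$ by $(tst^{-1},t)$. These moves generate *Hurwitz equivalence*, whose classes are the *Hurwitz orbits*.

A *marking* $W$ of a string $U$ is obtained by putting hats on some of its letters. Let $W'$ be the result of erasing the hatted letters. For $p\ge0$, the graph $\mathcal G(U,p)$ has as vertices the markings $W$ of $U$ with $W'=\delta^p$ in $B_3$. Two vertices are adjacent if they have the form
$$A\hat xByC\quad\text{and}\quad AxB\hat yC, \tag{1}$$
where $x,y$ are letters, $xB'=B'y$, and either $B'$ or $xB'$ is a power of $\delta$. A vertex $W=w_1\hat x_1w_2\cdots w_k\hat x_kw_{k+1}$, with no hats in the $w_i$, gives the quasipositive factorization
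$$[W]=(g_1x_1g_1^{-1},\dots,g_kx_kg_k^{-1}),\qquad g_i=w_1\cdots w_i, \tag{2}$$
of $U\delta^{-p}$.

**Theorem 1** (Orevkov [7, Theorem 1]). *Let $U\delta^{-p}$ be the normal form of $X$, with $p\ge0$. Every Hurwitz orbit of quasipositive factorizations of $X$ contains $[W]$ for some vertex $W$ of $\mathcal G(U,p)$. Two vertices give the same orbit if and only if they lie in the same connected component.*

### Previous work

The factorizations of central braids form a single orbit, by Moishezon and Livné [4]. Degtyarev and Salepci [3] classified factorizations of length two. Algorithms producing representatives of all orbits were given by Cadavid, Vélez and Moreno [2] for the modular group, and by Orevkov [6] for $B_3$. In particular, the first assertion of Theorem 1 is contained in [6, Theorem 2].

The only proof of the full theorem that I know is the one in [7]. It has ten lemmas and relies on three more from [6]. It embeds $\mathcal G(U,p)$ in an infinite graph with six types of edges, and pushes paths down to $\mathcal G(U,p)$ by analysing sixteen cases and subcases [7, Lemmas 9 and 10].

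### What is new

We replace that analysis by one observation. The graph of any word representing a positive braid is connected (Corollary 2), and this gives a canonical way to transport components across a cancellation (Lemma 3). What remains of the confluence argument is to compare two cancellations in an unmarked word, which are either disjoint or share a letter.

The proof also shows that neither the normal form nor the conditions on edges are needed.

**Theorem 2.** *The conclusions of Theorem 1 hold for every expression $X=U\delta^{-p}$ with $U$ a string of letters and $p\geq 0$. They remain true if all pairs of vertices of the form* (1) *are declared adjacent.*

Several ingredients come from Orevkov's papers and are proved afresh here. Lemma 1 adapts [6, Lemmas 5–7], Lemma 4 streamlines [7, Lemma 7], and cyclic symmetry is used in [7, Lemma 8]. The induction in §5 is Newman's diamond argument [5].

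## 2. Words and their graphs

Put $\tau(\sigma_i)=\sigma_{i+1}$, with indices modulo 3. For letters $x,y$ we have $xy=\delta$ if and only if $x=\tau(y)$. It follows that
$$x\delta=\delta\tau(x),\qquad x^{-1}=\tau^{-1}(x)\,\delta^{-1}. \tag{3}$$

Adjoin to the letters and hatted letters an invertible symbol $d$, subject only to the rules $xd=d\tau(x)$ and $\hat xd=d\,\widehat{\tau(x)}$. Elements of the resulting monoid are *marked words*, and those without hats are *words*. Equality in this monoid is written $\equiv$.

Each marked word $W$ is uniquely a string followed by a power $d^{-p(W)}$. The symbol $d$ is not counted as a letter. Moving it renames letters but does not change their number, order or hats, so we can identify letters by their positions.

We write $W'$ for $W$ with its hatted letters erased, and $\bar W$ for $W$ with its hats removed. We call $W$ a *marking* of $\bar W$. A word has a *value* in $B_3$, obtained by substituting $\delta$ for $d$, and the sign $=$ denotes equality of values.

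A *cancellation* is a replacement
$$u_1\,xy\,u_2\ \longrightarrow\ u_1\,d\,u_2,$$
where $x,y$ are letters with $xy=\delta$. It removes two letters and lowers $p$ by one. Uniqueness of the normal form says:

**(NF)** *Every maximal sequence of cancellations starting from a word ends at the normal form of its value.*

In particular, the normal form of a positive braid has $p\le0$.

For a word $w$, let $\Gamma(w)$ be the following graph. Its vertices are the markings $W$ of $w$ with $W'=1$. Two vertices of the form (1) are said to differ by an *exchange*; the equality $xB'=B'y$ is then automatic. An exchange is an *edge* if $B'$ or $xB'$ has value in $\langle\delta\rangle$. This does not depend on where the symbols $d^{\pm1}$ are placed, so $\Gamma(Ud^{-p})$ is just $\mathcal G(U,p)$. Since $xB'C'A'=1$, the edge condition can also be written
$$B'\in\langle\delta\rangle\quad\text{or}\quad C'A'\in\langle\delta\rangle. \tag{4}$$

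By exponent sums, a vertex has exactly $2p(w)$ unhatted letters. If $p(w)=0$, then $\Gamma(w)$ is a single vertex. We write $\pi_0\Gamma(w)$ for the set of components.

We use three operations, all immediate from the definitions.

* **Rotation.** $\Gamma(uv)\cong\Gamma(vu)$. Indeed, when the word is written on a circle, (4) treats the two arcs between $x$ and $y$ alike.
* **Restriction.** Let $V$ be any marking of a word $v$. Restoring the erased letters identifies $\Gamma(V')$ with the subgraph of $\Gamma(v)$ induced on the vertices that have hats wherever $V$ does.
* **Insertion.** A cancellation $w\to v$ gives a map of graphs $\iota:\Gamma(v)\to\Gamma(w)$, which replaces $d$ by the unhatted pair $xy$. Its image consists of the vertices in which both letters of this pair are unhatted.

## 3. Cancellation preserves components

**Lemma 1.** *If $w\to v$ is a cancellation and $p(v)\ge0$, then $\iota:\pi_0\Gamma(v)\to\pi_0\Gamma(w)$ is surjective.*

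*Proof.* We first show:

$(*)$ *Suppose a vertex contains $\hat aHb$ or $aH\hat b$, where $ab=\delta$ and $H$ is a possibly empty string of hatted letters. Then it is adjacent to a vertex in which both $a$ and $b$ are unhatted.*

Rotate the vertex to $P\hat aHb$ or $PaH\hat b$. Then $P'$ has value $b^{-1}$ or $a^{-1}$. By (3) and (NF), exactly one letter $c$ survives a maximal sequence of cancellations in $P'$. Write $P\equiv P_1cP_2$. No cancellation takes place across $c$, so $P_1'$ and $P_2'$ cancel completely and have values in $\langle\delta\rangle$.

The value of $(P_1\hat cP_2\,aHb)'$ is therefore a power of $\delta$. Its exponent sum is zero, so $P_1\hat cP_2\,aHb$ is a vertex. It is adjacent to the given one by (4): use the arc $P_2$ in the first case and the arc $P_1$ in the second. This proves $(*)$.

Now rotate so that $w$ ends with the cancelled pair $xy$. We must connect any vertex $W$ to one in which $x$ and $y$ are both unhatted. By $(*)$, it suffices to make one of them unhatted.

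Suppose both are hatted. Since $p(w)\ge1$, there is a last unhatted letter $z$, and $W\equiv QzH\hat x\hat y$ with $H$ a string of hatted letters. If $z$ is the same generator as $x$ or $y$, move the hat from that letter to $z$; this is an edge. Otherwise $z$ is the third generator $\tau(x)$. Then $zx=\delta$, and $(*)$ removes the hat from $x$. ∎

**Corollary 2.**

(a) *If $w$ has positive value and $p(w)\ge0$, then $\Gamma(w)$ is nonempty and connected. A vertex is obtained by performing the first $p(w)$ steps of any maximal sequence of cancellations and putting hats, in $w$, on the letters that survive.*

(b) *In any $\Gamma(w)$, two vertices that differ by an exchange lie in the same component.*

*Proof.* (a) By (NF), a maximal sequence ends at a word with $p\le0$, so it has at least $p(w)$ steps. After $p(w)$ steps the graph is a single vertex, with all letters hatted. Apply Lemma 1 to each of these steps.

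(b) By restriction, both vertices (1) lie in the subgraph $\Gamma(A'xB'yC')$. Its word rotates to $x\,B'yC'A'$, which has the positive value $x$ because $A'B'yC'=1$. This word has $p\geq0$ since its graph has vertices, so (a) applies. ∎

**Lemma 3.** *If $w\to v$ is a cancellation and $p(v)\ge0$, then $\iota:\pi_0\Gamma(v)\to\pi_0\Gamma(w)$ is bijective.*

*Proof.* By Lemma 1, it suffices to construct a left inverse. Rotate so that $w\equiv v\,d^{-1}xy$, where $xy$ is the cancelled pair. A vertex of $\Gamma(w)$ has the form $VE$, where $V$ is a marking of $v$ and $E$ is a marking of $d^{-1}xy$. Since $V'E'=1$, the value of $V'$ is one of
$$1,\qquad x^{-1}\delta,\qquad y^{-1}\delta,\qquad \delta .$$
All four are positive. By Corollary 2(a), $\Gamma(V')$ is a nonempty connected subgraph of $\Gamma(v)$. Define
$$r(VE)=\text{the component of }\Gamma(v)\text{ containing }\Gamma(V').$$
If $V$ is a vertex of $\Gamma(v)$, then $r(\iota V)$ is the component of $V$. So we only need to show that $r$ agrees on adjacent vertices $V_1E_1$ and $V_2E_2$.

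These differ at two positions. If at most one of the positions lies in $v$, the sets of hats of $V_1$ and $V_2$ are nested. One of $\Gamma(V_1')$, $\Gamma(V_2')$ then contains the other, and we are done.

Otherwise $V_1\equiv A\hat aBbC$ and $V_2\equiv AaB\hat bC$, so that
$$V_1'\equiv A'B'bC',\qquad V_2'\equiv A'aB'C',\qquad aB'=B'b .$$
We cancel in these two words in parallel. First reduce $B'$ to normal form in both, in the same way. There are two kinds of edges.

* If $B'=\delta^q$, the words have become $A'd^qbC'$ and $A'ad^qC'$. These are identical, because $b=\tau^q(a)$.
* If $aB'=B'b=\delta^q$, then one letter of $B'$ remains, by (3). By (NF) it cancels with $b$ in the first word and with $a$ in the second. Both words become $A'd^qC'$.

From here, continue identically until no cancellation is possible.

At every step the two sequences cancel the same positions of $v$, except that the second uses $a$ where the first uses $b$. Stop both after $p(v)$ steps. Corollary 2(a) gives a vertex of $\Gamma(V_1')$ and a vertex of $\Gamma(V_2')$ which, as vertices of $\Gamma(v)$, are equal or differ by an exchange. By Corollary 2(b), $r(V_1E_1)=r(V_2E_2)$. ∎

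## 4. Factorizations as marked words

Let $N$ be the monoid of all marked words $W$ with $W'=1$. Its elements are the vertices of all the graphs $\Gamma(w)$. For $W\in N$, formula (2) defines a quasipositive factorization $[W]$ of the value of $\bar W$. By (3), it does not depend on where the symbols $d^{\pm1}$ are placed.

Let $\approx$ be the equivalence relation on $N$ generated by exchanges and by $V\approx\iota V$ for all insertions $\iota$. It is compatible with multiplication in $N$. By (NF), replacing a hat-free factor of $W$ by another word with the same value does not change the class of $W$. We may therefore write braids in place of hat-free factors.

**Lemma 4.** *Every quasipositive factorization equals $[W]$ for some $W\in N$. Moreover, $[W_1]$ and $[W_2]$ are Hurwitz equivalent if and only if $W_1\approx W_2$.*

*Proof.* Insertions do not change $[W]$. Consider an exchange from $A\hat xByC$ to $AxB\hat yC$, and put $t=A'x(A')^{-1}$. Since $xB'=B'y$, the entries coming from $A$ and $C$ are unchanged, and both $\hat x$ and $\hat y$ contribute the entry $t$. The entries $s_1,\dots,s_m$ coming from $B$ are conjugated by $t$. So the exchange acts by
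$$(t,s_1,\dots,s_m)\longmapsto(ts_1t^{-1},\dots,ts_mt^{-1},t),$$
which is a sequence of $m$ Hurwitz moves. This proves the "if" part.

Call $g\hat xg^{-1}\in N$ a *lift* of the braid $gxg^{-1}$. If $T_i$ is a lift of $t_i$, then $[T_1\cdots T_k]=(t_1,\dots,t_k)$, which proves the first assertion. In the notation of (2), every $W\in N$ satisfies
$$W\approx(g_1\hat x_1g_1^{-1})\cdots(g_k\hat x_kg_k^{-1}).$$
It remains to show that the class of $T_1\cdots T_k$ depends only on the Hurwitz orbit of $(t_1,\dots,t_k)$.

Let $T$ and $R$ be lifts of the same braid $t$, and let $S\in N$. Then
$$TS\ \approx\ T\,S\,t^{-1}\bar R\ \approx\ \bar T\,S\,t^{-1}R\ \approx\ (tSt^{-1})\,R,$$
where the middle step is an exchange. Taking $S$ empty shows that the choice of lift does not matter. Taking $S$ to be a lift of $s$ shows invariance under the move $(t,s)\mapsto(tst^{-1},t)$. ∎

## 5. Proofs of the theorems

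**Proof of Theorem 1.** Put $w_0\equiv Ud^{-p}$, and let $w$ be any word with value $X$. By (NF), there is a sequence of cancellations $w\to\dots\to w_0$. Every word $v$ in it has $p(v)\ge p\ge0$. By Lemma 3, the corresponding insertions compose to a bijection
$$\phi_w:\pi_0\Gamma(w_0)\longrightarrow\pi_0\Gamma(w).$$

We claim that $\phi_w$ does not depend on the sequence. By induction on the number of letters, it depends at most on the first step. Let $w\to v_1$ and $w\to v_2$ be two different first steps.

* If the cancelled pairs are disjoint, cancelling both gives a word $v$. The two composite insertions $\Gamma(v)\to\Gamma(v_i)\to\Gamma(w)$ coincide.
* If they overlap, they form a factor $xyz$ with $xy=yz=\delta$. Then $dz\equiv xd$, so $v_1\equiv v_2$. The two insertions agree on a vertex in which the remaining letter is unhatted. If it is hatted, they produce $xy\hat z$ and $\hat xyz$, and these vertices are adjacent.

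In both cases the two first steps give the same $\phi_w$, which proves the claim.

For $W\in N$ with $\bar W=X$, define
$$\rho(W)=\phi_{\bar W}^{-1}(\text{component of }W)\in\pi_0\Gamma(w_0).$$
The map $\rho$ is invariant under insertions by the claim, and under exchanges by Corollary 2(b). Hence it is constant on $\approx$-classes. Conversely, by construction, $W\approx V$ for every vertex $V$ in the component $\rho(W)$. Finally, $\rho$ sends each vertex of $\Gamma(w_0)$ to its own component.

Thus every $\approx$-class of marked words $W\in N$ with $\bar W=X$ meets $\Gamma(w_0)=\mathcal G(U,p)$ in exactly one component. By Lemma 4, the map $W\mapsto[W]$ identifies these classes with the Hurwitz orbits of quasipositive factorizations of $X$. ∎

**Proof of Theorem 2.** The second assertion follows from the first by Corollary 2(b). For the first, put $w\equiv Ud^{-p}$.

If $X$ is not positive, its normal form $w_0$ has $p(w_0)>0$. The assertion then follows from Theorem 1, because $\phi_w$ is bijective and insertions preserve $[W]$.

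If $X$ is positive, then $\Gamma(w)$ is nonempty and connected by Corollary 2(a). So we must show that there is only one orbit, which recovers [6, Corollary 4]. Let $W_1,W_2\in N$ satisfy $\bar W_1=\bar W_2=X$, and let $u$ be a word with value $X^{-1}$. Then
$$W_1\ \approx\ W_1u\bar W_2\ \approx\ \bar W_1uW_2\ \approx\ W_2,$$
since the two middle terms are vertices of $\Gamma(\bar W_1u\bar W_2)$, which is connected by Corollary 2(a). Now apply Lemma 4. ∎
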